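\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\pq}{\preccurlyeq}
\newcommand{\ccx}{\preccurlyeq_{ccx}}
\newcommand{\tq}{\trianglelefteq}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
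\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Extension and uniqueness of the conditional convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional convex order of Ansari and Fuchs ranks the strength of functional dependence of a response on a vector of predictors. It compares only real responses whose distribution functions have the same closed range. We remove both restrictions. Our order is defined for non-degenerate responses of any dimension and any distribution, satisfies all eight axioms of Ansari and Fuchs, and agrees with their order on each of their classes. For real responses we prove a converse: it is the smallest order that satisfies these axioms and four further ones. Under the original range restriction we classify all orders satisfying the first eleven axioms, and the conditional convex order is the only one among them that underlies the $L^1$ dependence measure. Additive error models are ordered for all signals exactly when the errors are ordered in dispersion, with no continuity assumption. For vector responses we show that monotonicity in additive noise is incompatible with the first ten axioms.
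\end{abstract}

\section{Introduction and main results}

How well is a response $Y$ determined by predictors $\XX$? A model-free answer is given by dependence measures that equal $0$ exactly under independence and $1$ exactly under \emph{perfect dependence}, that is, when $Y$ is almost surely a measurable function of $\XX$; see \cite{AC,Ch,DSS,SDS,Tr,Wi}. Two of them are
\begin{align}\label{eq:xi}
\xi(Y,\XX)=\frac{\int \Var(P(Y\ge y\mid \XX))\de P^Y(y)}{\int \Var(\1_{\{Y\ge y\}})\de P^Y(y)},\qquad
\zeta(Y,\XX)=\frac{\int \E|F_{Y|\XX}(y)-F_Y(y)|\de P^Y(y)}{\int 2F_Y(y)(1-F_Y(y))\de P^Y(y)}.
\end{align}
The first is Chatterjee's rank correlation. The second is its $L^1$ analogue, which for continuous $F_Y$ is Trutschnig's $\zeta_1$.

Ansari and Fuchs \cite{AF} found an order behind these measures. Write $q_Y$ for the left-continuous quantile function and $\le_{cx}$ for the convex order. Their \emph{conditional convex order} $(Y,\XX)\ccx(Y',\XX')$ requires
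\[
P(Y\ge q_Y(u)\mid\XX)\le_{cx}P(Y'\ge q_{Y'}(u)\mid\XX')\qquad\text{for all }u\in(0,1).
\]
Their main result \cite[Theorem 1.4]{AF} states that $\ccx$ satisfies eight axioms, recalled below, on each class $\cR_A$ of pairs with a real response and $\overline{\Ran(F_Y)}=A$.

This theorem has two limitations. First, pairs from different classes $\cR_A$ are never comparable (the \emph{marginal constraint}), and vector responses are excluded. The Csisz\'ar order of Butucea, Delmas, Dutfoy and Schoonaert \cite{BDDS} admits arbitrary responses, but its maximal elements do not characterize perfect dependence. Second, the axioms do not single out $\ccx$, since ranking pairs by the value of $\xi$ satisfies them as well. We therefore ask whether some dependence order
\begin{itemize}
\item is defined for responses of every dimension and distribution,
\item satisfies the eight axioms and agrees with $\ccx$ on every $\cR_A$,
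\item ranks additive error models by their noise level, whatever the distributions involved, and
\item is determined by its properties.
\end{itemize}
We construct an order with the first two properties and show that, for real responses, it has the other two as well. For vector responses, the third property turns out to contradict the axioms that we use to determine the order.

\subsection{Axioms for an ordering of all pairs}

Let $\cR^d$ be the class of pairs $(\YY,\XX)$ with a non-degenerate response $\YY$ in $\R^d$ and a predictor $\XX$ of any finite dimension, and let $\cR=\bigcup_d\cR^d$. From now on $\cR_A$ is understood as a subclass of $\cR^1$. We enlarge the probability space whenever needed. We write $\FF_\YY=(F_{Y_1},\dots,F_{Y_d})$ for the vector of marginal distribution functions, and $\equiv$ if a relation $\prec$ holds in both directions. The axioms of \cite{AF}, read componentwise in the response, are as follows.
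\begin{enumerate}[(O1)]
\item Pairs with the same joint law are equivalent.
\item $\prec$ is reflexive and transitive.
\item A pair lies below all pairs if and only if $\YY$ and $\XX$ are independent.
\item A pair lies above all pairs if and only if $\YY$ depends perfectly on $\XX$.
\item $(\YY,\XX)\prec(\YY,(\XX,\ZZ))$.
\item $(\YY,\XX)\equiv(\YY,(\XX,\ZZ))$ if and only if $\YY$ and $\ZZ$ are conditionally independent given $\XX$.
\item $(\YY,\XX)\equiv((g_1(Y_1),\dots,g_d(Y_d)),\mathbf h(\XX))$ for strictly increasing $g_i$ and measurable bijections $\mathbf h$.
\item $(\YY,\XX)\equiv(\FF_\YY(\YY),\XX)\equiv(\YY,\FF_\XX(\XX))$.
\end{enumerate}
We add four axioms. Let $\cP(K)$ denote the probability measures on $K$ with the weak topology. The \emph{profile} $\Lambda\in\cP(\cP(\R^d))$ of a pair is the law of the random measure $P^{\YY|\XX}$. Its barycenter is $P^\YY$. Every element of $\cP(\cP(\R^d))$ is a profile, because the standard Borel space $\cP(\R^d)$ can be encoded by a real predictor.
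\begin{enumerate}[(O1)]\setcounter{enumi}{8}
\item \emph{Stratification.} Let $(\YY,\XX)\prec(\YY',\XX')$ with $\YY\eqd\YY'$ and profiles $\Lambda,\Lambda'$. For every $\Lambda''\in\cP(\cP(\R^d))$ and $\theta\in(0,1)$, pairs with profiles $\theta\Lambda+(1-\theta)\Lambda''$ and $\theta\Lambda'+(1-\theta)\Lambda''$ are ordered in the same way.
\item \emph{Closedness.} Let $(\YY_n,\XX_n)\prec(\YY_n',\XX_n')$ with $\YY_n\eqd\YY_n'$ for all $n$. If the profiles converge to those of $(\YY,\XX)$ and $(\YY',\XX')$, then $(\YY,\XX)\prec(\YY',\XX')$.
\item \emph{Effect monotonicity} (real responses). If $\varepsilon$ is independent of $\XX$, $F_\varepsilon$ is continuous, $f$ is measurable and $0<\beta<\beta'$, then $(e^{\beta f(\XX)}\varepsilon,\XX)\prec(e^{\beta' f(\XX)}\varepsilon,\XX)$.
\item \emph{Tie-breaking} (real responses). Let $W$ be independent of $(Y,\XX)$, let $\tilde Y$ be a measurable function of $(Y,W)$, and let $Y$ be almost surely an increasing function of $\tilde Y$. Then $(\tilde Y,\XX)\prec(Y,\XX)\prec(\tilde Y,(\XX,W))$.
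\end{enumerate}

\begin{remark}
\begin{enumerate}[(a)]
\item Axiom (O9) says that a comparison survives when the same subpopulation is added to both sides and membership in it is observed. Axiom (O10) uses convergence of conditional laws, since perfect dependence is not preserved under weak limits of joint laws.
\item For $\varepsilon>0$, taking logarithms turns (O11) into monotonicity of the additive model $f(\XX)+\beta^{-1}\log\varepsilon$ in its noise level, which is the subject of \cite[Theorem 1.8]{AF}. For $\varepsilon$ of both signs, (O11) also covers volatility models.
\item Axiom (O12) says that breaking ties by unobserved noise cannot increase dependence, and breaking them by an observed variable cannot decrease it.
\end{enumerate}
\end{remark}

\subsection{An order without marginal constraint}

Let $Y$ be real, possibly degenerate. A \emph{lower set} is a set $(-\infty,y)$, $(-\infty,y]$, $\emptyset$ or $\R$. The set $A=\overline{\Ran(F_Y)}$ consists of the probabilities $P(Y\in I)$ of lower sets $I$. For $v\in A$ put
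\[
S_v:=P(Y\in I\mid\XX),\qquad\text{where } P(Y\in I)=v.
\]
Lower sets are nested, so the choice of $I$ is irrelevant. The components of $[0,1]\setminus A$ are called \emph{gaps}. Each gap $(a,b)$ belongs to an atom $y$ of $Y$, with $a=P(Y<y)$ and $b=P(Y\le y)$.

Let $S_v^*(r)=q_{S_v}(1-r)$ be the decreasing rearrangement of $S_v$. Define
\begin{align}\label{eq:GD}
\Gamma(u,v):=\int_0^uS_v^*(r)\de r,\qquad \Delta(u,v):=\E\min\{S_v,u\},\qquad u\in[0,1],\ v\in A,
\end{align}
and extend both functions affinely in $v$ across each gap. They are copulas that dominate $\Pi(u,v)=uv$. Independence means $\Gamma=\Pi$ and perfect dependence means $\Delta=\Pi$; see Lemma \ref{lem:cop}. Thus $\Gamma$ records what $\XX$ explains and $\Delta$ what it leaves unexplained. Primes on $A,S_v,\Gamma,\Delta$ refer to $(Y',\XX')$. We write
\[
(Y,\XX)\tq(Y',\XX')\quad:\Longleftrightarrow\quad \Gamma\le\Gamma'\ \text{ and }\ \Delta\ge\Delta'\ \text{ on }[0,1]^2.
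\]
For $\YY$ in $\R^d$ and $\ww\in\R^n$ with $n\ge d$, set $Y_i:=Y_d$ for $i>d$ and
\[
M_\ww(\YY):=\max_{i\le n}\big(F_{Y_i}(Y_i)-w_i\big).
\]

\begin{definition}[Extended conditional convex order]\label{def}
Let $(\YY,\XX)\in\cR^d$ and $(\YY',\XX')\in\cR^{d'}$. We write $(\YY,\XX)\pq(\YY',\XX')$ if one of the following holds:
\begin{enumerate}[(a)]
\item $\YY$ and $\XX$ are independent;
\item $\YY'$ depends perfectly on $\XX'$;
\item $(M_\ww(\YY),\XX)\tq(M_\ww(\YY'),\XX')$ for all $\ww\in\R^{n}$, where $n=\max\{d,d'\}$.
\end{enumerate}
\end{definition}

Any larger $n$ gives the same condition (c). For real responses, (c) is simply $(Y,\XX)\tq(Y',\XX')$. Clauses (a) and (b) are forced by (O3) and (O4), and they are redundant when the responses have the same law.

\subsection{Main results}

Our first result contains \cite[Theorem 1.4]{AF} and removes both of its restrictions.

\begin{theorem}[Fundamental properties of $\pq$]\label{thm:main}
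The order $\pq$ satisfies (O1)--(O10) on $\cR$ and (O1)--(O12) on $\cR^1$. On every class $\cR_A$ it coincides with $\ccx$.
\end{theorem}

The second result is a converse. It shows that neither $\ccx$ nor its extension to arbitrary real marginals is an arbitrary choice.

\begin{theorem}[Classification and uniqueness]\label{thm:unique}
Let $\prec$ be a relation on $\cR^1$ that satisfies (O1)--(O11).
\begin{enumerate}[(i)]
\item There is a set $\Phi$ of continuous convex functions on $[0,1]$, containing a strictly convex one, such that for every $A$ and all pairs in $\cR_A$,
\begin{align}\label{eq:Phi}
(Y,\XX)\prec(Y',\XX')\quad\Longleftrightarrow\quad \E\varphi(S_v)\le\E\varphi(S_v')\ \text{ for all }\varphi\in\Phi,\ v\in A.
\end{align}
In particular, $\ccx$ implies $\prec$. Conversely, every such set $\Phi$ arises from a relation satisfying (O1)--(O11).
\item If $\zeta$ is $\prec$-increasing on every $\cR_A$, then $\prec$ coincides with $\ccx$ on every $\cR_A$.
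\item If $\prec$ satisfies (O12), then $\pq$ implies $\prec$. Hence $\pq$ is the smallest relation on $\cR^1$ that satisfies (O1)--(O12).
\end{enumerate}
\end{theorem}

\begin{remark}
The axioms mention neither the convex order nor conditional distribution functions, and both emerge in \eqref{eq:Phi}. By \cite[Theorem 4.1]{AF}, $\zeta$ is $\ccx$-increasing, so (ii) characterizes $\ccx$. One cannot replace $\zeta$ by $\xi$ in (ii), as $\Phi=\{t\mapsto t^2\}$ shows.
\end{remark}

The third result drops the continuity assumption of \cite[Theorem 1.8]{AF}. It also replaces the rescaling of a fixed error by a condition that is necessary and sufficient.

\begin{theorem}[Additive error models]\label{thm:add}
For real random variables $\varepsilon$ and $\varepsilon'$, the following are equivalent:
\begin{enumerate}[(i)]
\item $q_{\varepsilon'}-q_\varepsilon$ is increasing, that is, $\varepsilon$ is smaller than $\varepsilon'$ in the dispersive order;
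\item $(f(\XX)+\varepsilon',\XX)\pq(f(\XX)+\varepsilon,\XX)$ whenever $f$ is measurable, $\XX$ is independent of $\varepsilon$ and of $\varepsilon'$, and both responses are non-degenerate.
\end{enumerate}
In particular, $(f(\XX)+\sigma\varepsilon,\XX)$ is $\pq$-decreasing in $\sigma\ge0$ as long as the response is non-degenerate.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.8]{AF} the error is only assumed to be independent of $f(\XX)$. The proof there uses independence of $\XX$, and this is needed. Indeed, let $Z,\varepsilon$ be independent standard normal, $0<\sigma<\sigma'$, $\XX=(Z,\1_{\{Z+\sigma'\varepsilon>0\}})$ and $f(\XX)=Z$. Then $S_{1/2}$ is $\{0,1\}$-valued at the noise level $\sigma'$ but not at $\sigma$.
\end{remark}

One would like to have Theorems \ref{thm:main} and \ref{thm:add} together for vector responses. Our last main result shows that no order achieves this.

\begin{theorem}[An obstruction for vector responses]\label{thm:imp}
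No relation $\prec$ on $\cR^2$ satisfies (O1)--(O10) together with
\begin{align}\label{eq:add}
(\mathbf f(\XX)+\sigma'\boldsymbol\varepsilon,\XX)\prec(\mathbf f(\XX)+\sigma\boldsymbol\varepsilon,\XX),\qquad 0<\sigma<\sigma',
\end{align}
for all measurable $\mathbf f$ and all $\boldsymbol\varepsilon$ that are independent of $\XX$ and have a bounded density.
\end{theorem}

\begin{remark}
The order $\pq$ keeps (O1)--(O10) and gives up \eqref{eq:add}. A variant in Proposition \ref{prop:lin} keeps \eqref{eq:add} and gives up only the rank invariance of the response. We make no minimality claim for vector responses.
\end{remark}

\subsection{Relation to the literature and structure of the paper}

Both functions in \eqref{eq:GD} are known for continuous responses. There $\Gamma$ is the rearranged copula of Strothmann, Dette and Siburg \cite{SDS}, and $\Delta$ is, up to transposition, the conditionally comonotone copula of \cite[Theorem 1.6]{AF}, studied further by Ansari \cite{An}. Their convex duality goes back to \cite{OR} and is used in this setting by Siburg \cite{Si}. Affine interpolation is the usual way to extend a subcopula \cite{GN}. What is new here is that the two interpolants no longer determine each other, and that comparing both is what the axioms require. Conditional orthant probabilities are used for vector outputs in \cite{GKL}, and closedness is a classical requirement for positive dependence orders \cite{KS}.

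The proofs of Theorems \ref{thm:unique} and \ref{thm:imp} start from the expected multi-utility theorem of Dubra, Maccheroni and Ok \cite{DMO}. The role of the dispersive order in comparing location models is due to Lehmann \cite{Le}. Local conditions for monotonicity in Lehmann's order, related in spirit to Lemma \ref{lem:sep}, are given in \cite{CK}. The direct half of Theorem \ref{thm:add} refines the sign change argument of \cite{AF}.

Section \ref{sec:char} reduces $\pq$ to $\ccx$, and Section \ref{sec:ver} treats further models. Section \ref{sec:meas} discusses dependence measures, and Section \ref{sec:comp} neighbouring orders. Appendix \ref{app:A} collects auxiliary results, and Appendix \ref{app:B} contains the proofs.

\section{Characterizations of $\pq$}\label{sec:char}

For matching marginals, Definition \ref{def} takes a simple form.

\begin{proposition}[Matching marginals]\label{prop:equal}
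\begin{enumerate}[(i)]
\item On $\cR_A$, each of the relations $\pq$, $\tq$ and $\ccx$ is equivalent to $S_v\le_{cx}S'_v$ for all $v\in A$.
\item If $\YY\eqd\YY'$, then $(\YY,\XX)\pq(\YY',\XX')$ if and only if $P(\YY\le\yy\mid\XX)\le_{cx}P(\YY'\le\yy\mid\XX')$ for all $\yy\in\R^d$.
\end{enumerate}
\end{proposition}

For different real marginals, we first break ties until the marginal constraint holds. Let $W$ be uniform on $(0,1)$ and independent of everything else. The distributional transform $U=(1-W)F_Y(Y-)+WF_Y(Y)$ is uniform, and $Y=q_Y(U)$ almost surely \cite{Ru}. For a closed set $B$ with $A\subseteq B\subseteq[0,1]$, put
\[
Y^B:=\min\{b\in B: b\ge U\}.
\]
Then $\overline{\Ran(F_{Y^B})}=B$. Moreover, $Y=q_Y(Y^B)$ almost surely (with $q_Y(1):=q_Y(1-)$), since $q_Y$ is constant on $(a,b]$ for each gap $(a,b)$ of $A$. So $Y^B$ is a tie-breaking as in (O12).

We also use the dimension reduction of \cite[Theorem 2.7]{AF} in the following form. Let $(R,V)$ have distribution function $\Gamma$ and put $Y_\uparrow:=q_Y(V)$. Then $P(V\le v\mid R)=S_v^*(R)$ for $v\in A$. Hence $(Y_\uparrow,R)$ is $\ccx$-equivalent to $(Y,\XX)$ and has the same $\Gamma$ and $\Delta$, and its variables $S_v$ are comonotone.

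\begin{proposition}[Reduction to $\ccx$]\label{prop:red}
Let $(Y,\XX),(Y',\XX')\in\cR^1$ and $B=A\cup A'$. Then
\[
(Y,\XX)\tq(Y',\XX')\quad\Longleftrightarrow\quad (Y^B,(\XX,W))\ccx\big((Y'_\uparrow)^B,R'\big).
\]
\end{proposition}

\section{Verifying $\pq$}\label{sec:ver}

Theorem \ref{thm:add} carries over to multiplicative models, again for arbitrary distributions.

\begin{proposition}[Multiplicative models]\label{prop:mult}
If $\varepsilon$ is independent of $\XX$, $f$ is measurable and $0<\beta<\beta'$, then $(e^{\beta f(\XX)}\varepsilon,\XX)\tq(e^{\beta'f(\XX)}\varepsilon,\XX)$.
\end{proposition}

\begin{example}[Normal vector responses]
Let $(\YY,X)$ and $(\YY',X')$ be jointly normal, with $X,X'$ standard normal and $\YY\eqd\YY'$. Suppose that $0\le\Cov(Y_i,X)\le\Cov(Y_i',X')$ for all $i$. Then $P(\YY\le\yy\mid X)$ is decreasing in $X$, so the integral over $(0,u)$ of its decreasing rearrangement is $P(\YY\le\yy,X\le q_X(u))$. The same holds for $(\YY',X')$. By Slepian's inequality \cite{Sl}, such normal orthant probabilities increase with the covariances when means and variances are fixed. Lemma \ref{lem:cx}(i) and Proposition \ref{prop:equal}(ii) give $(\YY,X)\pq(\YY',X')$.
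\end{example}

\section{Dependence measures generated by $\pq$}\label{sec:meas}

All measures that are shown in \cite{AF} to be $\ccx$-increasing are $\pq$-increasing on each $\cR_A$. Across classes, the treatment of ties matters. Define
\[
\bar\xi(Y,\XX):=\frac{\int\big[\Var(P(Y\ge y\mid\XX))+\Var(P(Y>y\mid\XX))\big]\de P^Y(y)}{\int\big[\Var(\1_{\{Y\ge y\}})+\Var(\1_{\{Y>y\}})\big]\de P^Y(y)},
\]
which equals $\xi$ whenever $F_Y$ is continuous.

\begin{theorem}[Chatterjee's rank correlation with symmetric ties]\label{thm:xi}
The measure $\bar\xi$ is $\pq$-increasing on all of $\cR^1$. In particular, it decreases with the noise level in every additive error model.
\end{theorem}

The symmetrization is necessary, and the reason lies in $\xi$ rather than in the order.

\begin{example}[More noise can increase $\xi$]
Let $X$ be uniform on $\{0,1\}$. Let $\varepsilon$ be independent of $X$ and take the values $0,1,10$ with probabilities $0.1,0.1,0.8$. From \eqref{eq:xi},
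\[
\xi(X+\tfrac12\varepsilon,X)=\frac{0.06475}{0.17325}=\frac{37}{99}<\frac{515}{1369}=\frac{0.064375}{0.171125}=\xi(X+\varepsilon,X).
\]
Hence no order that ranks all additive error models by their noise level can underlie $\xi$ on all of $\cR^1$.
\end{example}

\section{Comparison of $\pq$ with related dependence orderings}\label{sec:comp}

The choice $\Phi=\{t\mapsto t^2\}$ in \eqref{eq:Phi} gives, for continuous responses, the order of \cite[Section 1.5]{An}, which compares diagonals of Markov products. It is thus one member of the family in Theorem \ref{thm:unique}(i), of which $\ccx$ is the smallest. The next proposition shows that errors of both signs are needed in (O11).

\begin{proposition}[Additive models do not suffice]\label{prop:plus}
On $\cR^1$, let $\pq_+$ be defined by (a), (b), or the condition that $A=A'$ and $S_v+S_w\le_{cx}S_v'+S_w'$ for all $v,w\in A$. Then $\pq_+$ satisfies (O1)--(O10) and is monotone in the noise level of additive models with continuous responses. However, $\ccx$ does not imply $\pq_+$.
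\end{proposition}

For vector responses, maxima of ranks may be replaced by linear projections.

\begin{proposition}[A linear variant]\label{prop:lin}
On $\cR^d$, let $\pq_{lin}$ be defined by (a), (b), or the condition that $(\ww\cdot\YY,\XX)\tq(\ww\cdot\YY',\XX')$ for all $\ww\in\R^d$. Then $\pq_{lin}$ satisfies (O1)--(O6), (O9), (O10), the parts of (O7) and (O8) that concern the predictor, and \eqref{eq:add}.
\end{proposition}

\appendix
\numberwithin{equation}{section}
\section{Auxiliary results}\label{app:A}

\subsection{Convex order and the two copulas}

For a $[0,1]$-valued random variable $S$, put $L_S(u)=\int_0^uS^*(r)\de r$. The following facts are standard; see \cite[Section 3.A]{SS} and \cite{OR}.

\begin{lemma}\label{lem:cx}
Let $S,S'$ take values in $[0,1]$.
\begin{enumerate}[(i)]
\item If $\E S=\E S'$, then $S\le_{cx}S'$ is equivalent to each of the following: $L_S\le L_{S'}$; $\E\min\{S,t\}\ge\E\min\{S',t\}$ for all $t\in(0,1)$; $\E|S-t|\le\E|S'-t|$ for all $t\in(0,1)$.
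\item $L_{(1-\lambda)S+\lambda S'}\le(1-\lambda)L_S+\lambda L_{S'}$ for $\lambda\in[0,1]$, with equality if $S$ and $S'$ are comonotone.
\item $L_S(u)=\min_{t\in[0,1]}\big(ut+\E S-\E\min\{S,t\}\big)$.
\item For a given mean, constants are smallest and $\{0,1\}$-valued variables are largest in $\le_{cx}$. On $[0,1]$, the convex order is preserved under convergence in distribution.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cop}
$\Gamma$ and $\Delta$ are copulas with $\Gamma,\Delta\ge\Pi$. Further, $\Gamma=\Pi$ if and only if $Y$ and $\XX$ are independent, and $\Delta=\Pi$ if and only if $Y$ depends perfectly on $\XX$.
\end{lemma}

\begin{proof}
For $v\in A$, both $\Gamma(\cdot,v)$ and $\Delta(\cdot,v)$ are primitives of functions with integral $v$, namely $S_v^*(r)$ and $P(S_v>r)$. These functions increase in $v$ from $0$ at $v=0$ to $1$ at $v=1$. Affine interpolation preserves these properties, so $\Gamma$ and $\Delta$ are copulas.

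We have $L_{S_v}(u)\ge uv$, with equality for all $u$ exactly if $S_v$ is constant. For $u\in(0,1)$ we have $\min\{S_v,u\}\ge uS_v$, with equality exactly if $S_v\in\{0,1\}$. All $S_v$ are constant exactly under independence. All $S_v$ are $\{0,1\}$-valued exactly if every event $\{Y\le y\}$ lies in $\sigma(\XX)$ up to a null set, which is perfect dependence.
\end{proof}

\begin{lemma}[Tie-breaking]\label{lem:tie}
In the situation of (O12), $(\tilde Y,\XX)\tq(Y,\XX)\tq(\tilde Y,(\XX,W))$. For $v\in A$, the three pairs have the same $S_v$. The last two pairs have the same $\Delta$. The first two have the same $\Gamma$ if the variables $S_v$ are comonotone.
\end{lemma}

\begin{proof}
Let $\tilde A=\overline{\Ran(F_{\tilde Y})}$, and use superscripts $-$ and $+$ for the first and third pair. Up to null sets, each event $\{Y\in I\}$ with $I$ a lower set is an event $\{\tilde Y\in\tilde I\}$ of the same kind. Hence $A\subseteq\tilde A$, and $S_v^-=S_v^+=S_v$ for $v\in A$.

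Now let $v=(1-\lambda)a+\lambda b\in\tilde A$ lie in the gap $(a,b)$ of an atom $y$ of $Y$. The event $\{\tilde Y\in \tilde I\}$ of probability $v$ lies between $\{Y<y\}$ and $\{Y\le y\}$. It therefore equals $\{Y<y\}\cup\{Y=y,W\in C\}$ for a set $C$ with $P(W\in C)=\lambda$. This gives
\[
S_v^-=(1-\lambda)S_a+\lambda S_b,\qquad S_v^+=S_a\1_{\{W\notin C\}}+S_b\1_{\{W\in C\}}.
\]
For $v\in\tilde A$, Lemma \ref{lem:cx}(ii) yields $\Gamma^-\le\Gamma$, with equality in the comonotone case. Concavity of $\min\{\cdot,u\}$ yields $\Delta^-\ge\Delta$, and independence of $W$ yields $\Delta^+=\Delta$. By Lemma \ref{lem:cx}(iii) and interpolation, $\Gamma(u,v)\le ut+v-\Delta(t,v)$ for all $u,t,v$. Minimizing over $t$ gives $\Gamma\le\Gamma^+$ for $v\in\tilde A$. All functions involved are affine in $v$ on the gaps of $\tilde A$, so these relations hold on $[0,1]^2$.
\end{proof}

\subsection{Representation by convex functionals}

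\begin{theorem}[Dubra, Maccheroni and Ok \cite{DMO}]\label{thm:dmo}
Let $K$ be a compact metric space. Let $\le$ be a reflexive and transitive relation on $\cP(K)$ with closed graph, such that $\Lambda\le\Lambda'$ implies $\theta\Lambda+(1-\theta)\Lambda''\le\theta\Lambda'+(1-\theta)\Lambda''$ for all $\Lambda''$ and $\theta\in(0,1)$. Then there is a set $\cH$ of continuous functions on $K$ such that $\Lambda\le\Lambda'$ if and only if $\int H\de\Lambda\le\int H\de\Lambda'$ for all $H\in\cH$.
\end{theorem}

\begin{lemma}\label{lem:rep}
Let $\prec$ satisfy (O1)--(O10) on $\cR^d$. There is a set $\cH$ of continuous convex functions on $\cP([0,1]^d)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\YY\eqd\YY'$ takes values in $[0,1]^d$, then $(\YY,\XX)\prec(\YY',\XX')$ if and only if $\E H(P^{\YY|\XX})\le\E H(P^{\YY'|\XX'})$ for all $H\in\cH$.
\item Let $\YY\eqd\YY'$ and $(\YY,\XX)\prec(\YY',\XX')$. Let $\mathbf g(\yy)=(g_1(y_1),\dots,g_d(y_d))$ with increasing $g_i\colon\R\to[0,1]$. Then $\E H(P^{\mathbf g(\YY)|\XX})\le\E H(P^{\mathbf g(\YY')|\XX'})$ for all $H\in\cH$.
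\end{enumerate}
\end{lemma}

\begin{proof}
By (O10) applied to constant sequences, a comparison of pairs with equally distributed responses depends only on their profiles. Let $K=\cP([0,1]^d)$. For $\Lambda,\Lambda'\in\cP(K)$, write $\Lambda\le\Lambda'$ if $\Lambda=\Lambda'$, or if both have the same non-degenerate barycenter and the corresponding pairs are ordered by $\prec$. The barycenter depends continuously on the profile, and a degenerate barycenter determines the profile. So (O2), (O9) and (O10) give the hypotheses of Theorem \ref{thm:dmo}, and (i) follows.

By (O5) with a constant $\XX$ and a binary $\ZZ$, we have $\delta_{\theta\mu+(1-\theta)\nu}\le\theta\delta_\mu+(1-\theta)\delta_\nu$ for $\mu,\nu\in K$. Hence each $H\in\cH$ is convex.

For (ii), take a strictly increasing $h\colon\R\to(0,1)$ and replace $g_i$ by the strictly increasing function $(1-\frac1n)g_i+\frac1nh$. Apply (O7) and (i), and let $n\to\infty$, using that $H$ is bounded and continuous.
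\end{proof}

\section{Proofs}\label{app:B}

\subsection{Proofs of Section \ref{sec:char}}

\begin{proof}[Proof of Proposition \ref{prop:equal}]
(i) By Lemma \ref{lem:cx}(i), each of $\Gamma\le\Gamma'$ and $\Delta\ge\Delta'$ is equivalent to $S_v\le_{cx}S_v'$ for all $v\in A$. By Lemma \ref{lem:cx}(iv), clauses (a) and (b) imply this condition. This settles $\tq$ and $\pq$.

Next, $P(Y\ge q_Y(u)\mid\XX)=1-S_{a(u)}$ with $a(u)=\sup(A\cap[0,u))\in A$. So the condition implies $\ccx$. Conversely, let $v\in A\setminus\{1\}$. Then $a(u)\to v$ as $u\downarrow v$, and $\E|S_{a(u)}-S_v|=a(u)-v$. Hence $\ccx$ implies $S_v\le_{cx}S_v'$. The case $v=1$ is trivial.

(ii) The indicator of a lower set is a pointwise limit of indicators of sets $(-\infty,y]$. Since $M_\ww(\YY)\eqd M_\ww(\YY')$, the argument for (i) shows that (c) holds exactly if
\[
P(\FF_\YY(\YY)\le\mathbf u\mid\XX)\le_{cx}P(\FF_\YY(\YY')\le\mathbf u\mid\XX')\qquad\text{for all }\mathbf u\in\R^d.
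\]
Now $\{\YY\le\yy\}=\{\FF_\YY(\YY)\le\FF_\YY(\yy)\}$ almost surely, and each set $\{\yy:\FF_\YY(\yy)\le\mathbf u\}$ is a product of lower sets. So this is equivalent to the stated condition. Clauses (a) and (b) imply it by Lemma \ref{lem:cx}(iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Call the two pairs on the right $\pi^+$ and $\pi^-$, in this order. Both lie in $\cR_B$. By Lemma \ref{lem:tie}, $(Y,\XX)\tq\pi^+$ and $\pi^-\tq(Y',\XX')$. Together with Proposition \ref{prop:equal}(i), this proves ``$\Leftarrow$''.

The same lemma gives $\Delta^+=\Delta$ and $\Gamma^-=\Gamma'$, as well as $S_v^+=S_v$ for $v\in A$ and $S_v^-\eqd S_v'$ for $v\in A'$. Assume $(Y,\XX)\tq(Y',\XX')$. Then
\begin{align*}
&\Gamma^+(\cdot,v)=\Gamma(\cdot,v)\le\Gamma'(\cdot,v)=\Gamma^-(\cdot,v)&&\text{for }v\in A,\\
&\Delta^+(\cdot,v)=\Delta(\cdot,v)\ge\Delta'(\cdot,v)=\Delta^-(\cdot,v)&&\text{for }v\in A'.
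\end{align*}
In either case $S_v^+\le_{cx}S_v^-$ by Lemma \ref{lem:cx}(i). Hence $\pi^+\ccx\pi^-$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:add} and Proposition \ref{prop:mult}}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Put $Z=f(\XX)$, $Q=q_\varepsilon$ and $Q'=q_{\varepsilon'}$. We may write $Y=Z+Q(T)$ and $Y'=Z+Q'(T)$, with $T$ uniform and independent of $\XX$. Fix $v\in(0,1)$. Let $y=q_Y(v)$, choose $\lambda\in[0,1]$ with $P(Y<y)+\lambda P(Y=y)=v$, and set
\[
p(z,t)=\1_{\{z+Q(t)<y\}}+\lambda\1_{\{z+Q(t)=y\}},\qquad s(z)=\int_0^1p(z,t)\de t.
\]
We claim that
\begin{align}\label{eq:ps}
\Gamma(u,v)=\int_0^us(q_Z(r))\de r,\qquad\Delta(u,v)=\E\big[p(Z,T)\1_{\{T\le u\}}\big].
\end{align}
For $v\in A$ we may take $\lambda\in\{0,1\}$. Then $S_v=s(Z)$ with $s$ decreasing, and $p(z,t)=\1_{\{t\le s(z)\}}$ for almost all $t$. This gives \eqref{eq:ps}. On a gap, $p$ is affine in $v$, so \eqref{eq:ps} holds there too. Define $y',\lambda',p',s'$ in the same way for $Y'$.

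(i)$\Rightarrow$(ii). We prove $(Y',\XX)\tq(Y,\XX)$, allowing degenerate responses. The function $D=Q'-Q$ is increasing, and
\[
z+Q'(t)-y'=\big(z+Q(t)-y\big)+\big(D(t)-(y'-y)\big).
\]
Hence $p\le p'$ where $D(t)<y'-y$, and $p\ge p'$ where $D(t)>y'-y$. Where $D(t)=y'-y$, the difference $p-p'$ is either $0$ or $\lambda-\lambda'$.

Suppose that $p(z,t)>p'(z,t)$ and $p(\tilde z,\tilde t)<p'(\tilde z,\tilde t)$. It follows that $D(t)>D(\tilde t)$, so $t>\tilde t$. Also $p(z,t)>0$ and $p(\tilde z,\tilde t)<1$, so $z+Q(t)\le y\le\tilde z+Q(\tilde t)$. Therefore $z\le\tilde z$.

Thus $p-p'$ changes sign at most once in $t$, from negative to positive, at a point that does not depend on $z$. Likewise $s-s'$ changes sign at most once, from positive to negative. Since $\E(p-p')(Z,T)=\E(s-s')(Z)=0$, formula \eqref{eq:ps} gives $\Delta\le\Delta'$ and $\Gamma\ge\Gamma'$.

(ii)$\Rightarrow$(i). If (i) fails, there are $\tilde t<t$ and $h>0$ with
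\[
Q'(t)-Q'(\tilde t)<h<Q(t)-Q(\tilde t).
\]
By left-continuity, we may take $t$ and $\tilde t$ to be continuity points of $Q$ and $Q'$. Let $X=Z$ be uniform on $\{0,h\}$ and let $v=(t+\tilde t)/2$. Then $s(0)+s(h)=s'(0)+s'(h)=t+\tilde t$. Recall that $F_\varepsilon((y-z)-)\le s(z)\le F_\varepsilon(y-z)$, and similarly for $s'$.

If $s(0)\ge t$, then $s(h)\le\tilde t$, so $y\ge Q(t)$ and $y-h\le Q(\tilde t)$. This contradicts the choice of $h$. If $s'(0)\le t$, then $s'(h)\ge\tilde t$, so $y'\le Q'(t)$ and $y'-h\ge Q'(\tilde t)$. This is again a contradiction. Hence
\[
\Gamma'(\tfrac12,v)=\tfrac12s'(0)>\tfrac12s(0)=\Gamma(\tfrac12,v)\ge \tfrac12v.
\]
So clauses (c) and (a) fail for $(Y',X)\pq(Y,X)$. Clause (b) fails because $\varepsilon$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Let $Y=e^{\beta f(\XX)}\varepsilon$, $a=P(\varepsilon<0)$ and $b=P(\varepsilon\le0)$. The sign of $Y$ is independent of $\XX$. Hence $S_a=a$ and $S_b=b$, and $\Gamma,\Delta$ do not depend on $\beta$ for $v\in[a,b]$.

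Given $\varepsilon<0$, $Y$ is a strictly increasing function of $-f(\XX)-\beta^{-1}\log|\varepsilon|$. Given $\varepsilon>0$, it is a strictly increasing function of $f(\XX)+\beta^{-1}\log\varepsilon$. Let $\Gamma_\mp,\Delta_\mp$ belong to these two additive models, omitting a case of probability zero. For $w\in[0,1]$,
\begin{align*}
&\Gamma(u,aw)=a\,\Gamma_-(u,w),\qquad \Delta(u,aw)=a\,\Delta_-(\min\{u/a,1\},w),\\
&\Gamma(u,b+(1-b)w)=bu+(1-b)\,\Gamma_+(u,w),\\
&\Delta(u,b+(1-b)w)=\min\{u,b\}+(1-b)\,\Delta_+\big(\tfrac{\max\{u-b,0\}}{1-b},w\big).
\end{align*}
By the preceding proof, $\Gamma_\mp$ increase and $\Delta_\mp$ decrease in $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The last assertion is Proposition \ref{prop:equal}(i).

Axioms (O1), (O7) and (O8) hold because the transformations in them leave $\FF_\YY(\YY)$ and $\sigma(\XX)$ unchanged up to null sets. Reflexivity is clear.

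The events $\{M_\ww(\YY)\le0\}$ form an intersection-stable generator of $\sigma(\FF_\YY(\YY))$, which equals $\sigma(\YY)$ up to null sets. By Lemma \ref{lem:cop}, a pair is therefore independent exactly if $\Gamma=\Pi$ for all $(M_\ww(\YY),\XX)$. It is perfectly dependent exactly if $\Delta=\Pi$ for all of them. No pair in $\cR$ has both properties. Since $\Gamma,\Delta\ge\Pi$, each of the clauses (a)--(c) yields the following for $\pi\pq\pi'$:
\begin{align}\label{eq:her}
\pi'\text{ independent}\Rightarrow\pi\text{ independent},\qquad \pi\text{ perfectly dependent}\Rightarrow\pi'\text{ perfectly dependent}.
\end{align}
Together with (a) and (b), this proves (O3) and (O4).

Let $\pi\pq\pi'\pq\pi''$. If $\pi$ or $\pi'$ is independent, then $\pi\pq\pi''$ by \eqref{eq:her} and (a). If $\pi'$ or $\pi''$ is perfectly dependent, then $\pi\pq\pi''$ by \eqref{eq:her} and (b). Otherwise both comparisons hold by (c), which is transitive once a common $n$ is used. This proves (O2).

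For the next four axioms we use Proposition \ref{prop:equal}(ii). We have
\[
P(\YY\le\yy\mid\XX)=\E\big[P(\YY\le\yy\mid\XX,\ZZ)\mid\XX\big],
\]
so Jensen's inequality gives (O5). If $(\YY,\XX)$ and $(\YY,(\XX,\ZZ))$ are equivalent, these two conditional probabilities have the same second moment and hence agree almost surely, for every $\yy$. This is conditional independence. The converse is immediate, which proves (O6).

In terms of profiles, the comparison reads
\[
\int\varphi\big(\mu((-\infty,\yy])\big)\de\Lambda(\mu)\le\int\varphi\big(\mu((-\infty,\yy])\big)\de\Lambda'(\mu)
\]
for all $\yy$ and all continuous convex $\varphi$. Both sides are affine in the profile, which gives (O9). In (O10) the limits satisfy $\YY\eqd\YY'$. If $P(Y_i=y_i)=0$ for all $i$, the integrand is continuous almost everywhere for both limit profiles, so the inequality passes to the limit. Every other $\yy$ is a limit of such points from above. This proves (O10).

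Finally, (O11) follows from Proposition \ref{prop:mult}, and (O12) from Lemma \ref{lem:tie}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

Let $\prec$ satisfy (O1)--(O11) on $\cR^1$, and let $\cH$ be as in Lemma \ref{lem:rep}. The key step shows that the effect on $H$ of moving mass across a threshold does not depend on how the mass below the threshold is arranged.

\begin{lemma}[Separability]\label{lem:sep}
Let $H\in\cH$ and $0\le y<z\le1$, and let $\rho$ be a measure on $[0,y]$ of mass $s\le 1$. Put
\[
\varphi(t)=H\big(t\delta_y+(1-t)\delta_z\big),\qquad\psi(t)=H\big(\rho+(t-s)\delta_y+(1-t)\delta_z\big).
\]
Then $\psi-\varphi$ is constant on $[s,1]$.
\end{lemma}

\begin{proof}
We may assume $0<s<1$. Fix $v\in(s,1)$ and $0<\beta<\beta'\le2\min\{v-s,1-v\}$. Let $X$ be uniform on $\{0,1\}$, and let $T$ be uniform on $(0,1)$ and independent of $X$. Define two errors with continuous distribution functions by
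\[
\varepsilon_0=\begin{cases}e^{s-\beta(s-T)},&T\le s,\\ e^T,&T>s,\end{cases}\qquad\qquad
\varepsilon_1=\begin{cases}-e^{-\beta T},&T\le s,\\ e^T,&T>s.\end{cases}
\]
For $k\in\{0,1\}$ and $\gamma\in\{\beta,\beta'\}$, let $Y=e^{\gamma X}\varepsilon_k$. Then $V_{k,\gamma}:=F_Y(Y)$ is uniform. By (O11) and (O8),
\begin{align}\label{eq:V}
(V_{k,\beta},X)\prec(V_{k,\beta'},X).
\end{align}

We compute the relevant conditional probabilities. Since $\gamma\ge\beta$, we have almost surely $\{Y\le e^s\}=\{X=0,T\le s\}$ for $k=0$, and $\{Y\le-1\}=\{X=1,T\le s\}$ for $k=1$. In both cases,
\[
\{V_{k,\gamma}\le s/2\}=\{X=k,\ T\le s\}\quad\text{almost surely}.
\]
Moreover, the event $\{Y\le e^{v+\gamma/2}\}$ has probability $v+\gamma/2$ given $X=0$ and $v-\gamma/2$ given $X=1$. It therefore equals $\{V_{k,\gamma}\le v\}$ almost surely.

Define an increasing $g\colon\R\to[0,1]$ as follows. Let $g=0$ on $(-\infty,0]$, $g=y$ on $[s/2,v]$ and $g=z$ on $(v,\infty)$. For $u\in(0,s/2)$, let $g(u)$ be the $(2u/s)$-quantile of $\rho/s$. Given $X=k$, the variable $V_{k,\gamma}$ has density $2$ on $(0,s/2)$, and $g$ maps this part to $\rho$. Given $X=1-k$, this interval has no mass. Hence
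\[
2\,\E H\big(P^{g(V_{k,\gamma})|X}\big)=\begin{cases}\psi(v+\gamma/2)+\varphi(v-\gamma/2),&k=0,\\ \varphi(v+\gamma/2)+\psi(v-\gamma/2),&k=1.\end{cases}
\]
By \eqref{eq:V} and Lemma \ref{lem:rep}(ii), each expression is at least as large at $\gamma=\beta'$ as at $\gamma=\beta$. Let $\beta\downarrow0$ and write $h=\beta'/2$. We obtain
\[
\psi(v+h)-\psi(v)\ge\varphi(v)-\varphi(v-h),\qquad\varphi(v+h)-\varphi(v)\ge\psi(v)-\psi(v-h).
\]
So $\psi'(v)=\varphi'(v)$ wherever both derivatives exist. Both functions are convex and continuous on $[s,1]$, hence absolutely continuous, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The law of $F_Y(Y)$ is determined by $A$. By (O8), when comparing pairs in $\cR_A$ we may thus assume that $Y\eqd Y'$ takes values in $[0,1]$.

(i) Let $\Phi$ be the set of all continuous convex $\varphi$ on $[0,1]$ such that $\E\varphi(S_v)\le\E\varphi(S_v')$ whenever two pairs in a common class $\cR_A$ are ordered by $\prec$ and $v\in A$. It is a convex cone, closed under uniform limits, and ``$\Rightarrow$'' in \eqref{eq:Phi} holds by definition. For $H\in\cH$ and $y<z$, the function $t\mapsto H(t\delta_y+(1-t)\delta_z)$ lies in $\Phi$. To see this, apply Lemma \ref{lem:rep}(ii) to the function that equals $y$ on a lower set and $z$ elsewhere.

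For ``$\Leftarrow$'', fix $H\in\cH$ and $n\in\mathbb N$. Put $y_k=k/n$ and $\varphi_k(t)=H(t\delta_{y_k}+(1-t)\delta_{y_{k+1}})$, so that $\varphi_k\in\Phi$. For $\mu\in\cP([0,1])$, let $\mu_k$ be its image under $x\mapsto\min\{\lceil nx\rceil/n,y_k\}$, and let $t_k=\mu([0,y_k])$. Apply Lemma \ref{lem:sep} with $y=y_k$, $z=y_{k+1}$ and $\rho$ the restriction of $\mu_n$ to $[0,y_k]$. Then $s=t_k$, $\psi(s)=H(\mu_{k+1})$ and $\psi(1)=H(\mu_k)$. Hence $H(\mu_{k+1})-H(\mu_k)=\varphi_k(t_k)-\varphi_k(1)$, and summation gives
\[
H(\mu_n)=H(\delta_0)+\sum_{k=0}^{n-1}\big[\varphi_k\big(\mu([0,y_k])\big)-\varphi_k(1)\big].
\]
Insert $\mu=P^{Y|\XX}$ and $\mu=P^{Y'|\XX'}$ and take expectations. The right-hand side of \eqref{eq:Phi} compares the two sums term by term. Since $\mu_n\to\mu$ as $n\to\infty$, dominated convergence gives $\E H(P^{Y|\XX})\le\E H(P^{Y'|\XX'})$. Lemma \ref{lem:rep}(i) now yields $(Y,\XX)\prec(Y',\XX')$.

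Suppose that all $\varphi\in\Phi$ were affine on some open interval. Take a $\{0,1\}$-valued response for which $P(Y=0\mid X)$ is non-constant with values in that interval. By \eqref{eq:Phi}, this pair is equivalent to an independent one, contradicting (O3). So for the $m$th open interval with rational endpoints in $[0,1]$, some $\chi_m\in\Phi$ is not affine on it. Then $\sum_m2^{-m}\chi_m/\|\chi_m\|_\infty\in\Phi$ is strictly convex.

Conversely, let $\Phi$ be given. Define $\prec$ by (a), (b), or the condition that $A=A'$ and the right-hand side of \eqref{eq:Phi} holds. On each $\cR_A$, clauses (a) and (b) are redundant by Lemma \ref{lem:cx}(iv). Let $\varphi\in\Phi$ be strictly convex. Then $\E\varphi(S_v)$ is minimal only for constant $S_v$ and maximal only for $\{0,1\}$-valued $S_v$, which gives \eqref{eq:her}. Equality in Jensen's inequality for $\varphi$ gives (O6). The rest of (O1)--(O10) is verified exactly as for Theorem \ref{thm:main}. Axiom (O11) holds by Proposition \ref{prop:mult}, because its responses are continuous and $\ccx$ implies $\prec$.

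(ii) Let $(Y,\XX)\prec(Y',\XX')$ in $\cR_A$, let $v\in A\cap(0,1)$, and let $I$ be a lower set of probability $v$. By Lemma \ref{lem:rep}, $(\1_{\{Y\notin I\}},\XX)\prec(\1_{\{Y'\notin I\}},\XX')$. Fix $t\in(0,1)$ and choose $\theta\in(0,1)$ so small that $c=(t-\theta v)/(1-\theta)\in(0,1)$. Apply (O9) with $\Lambda''$ the point mass at $c\delta_0+(1-c)\delta_1$. The resulting responses are binary and equal $0$ with probability $t$. The first pair has
\[
\zeta=\frac{\theta\,\E|S_v-t|+(1-\theta)|c-t|}{2t(1-t)},
\]
and the second has the same expression with $S_v'$. Hence $\E|S_v-t|\le\E|S_v'-t|$ for all $t\in(0,1)$, that is, $S_v\le_{cx}S_v'$. So $\prec$ implies $\ccx$ on $\cR_A$. The reverse implication is part of (i).

(iii) Clauses (a) and (b) imply $\prec$ by (O3) and (O4). Let $(Y,\XX)\tq(Y',\XX')$ and $B=A\cup A'$. Then
\[
(Y,\XX)\prec(Y^B,(\XX,W))\prec\big((Y'_\uparrow)^B,R'\big)\prec(Y_\uparrow',R')\prec(Y',\XX').
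\]
The first and third steps are (O12). The second follows from Proposition \ref{prop:red} and (i). The fourth follows from (i), as the two pairs are $\ccx$-equivalent. Theorem \ref{thm:main} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:imp}}

\begin{proof}
Suppose that $\prec$ exists, and fix $H$ in the set $\cH$ of Lemma \ref{lem:rep}. We regard probability measures on $\{0,1\}^2$ as tables $\mu=(\mu_{kl})$, with column index $k$ and row index $l$. With $e_{kl}$ the point masses, put
\[
\mathsf h_j=e_{0j}-e_{1j},\qquad\mathsf v_i=e_{i1}-e_{i0},\qquad\mathsf k=\mathsf h_0-\mathsf h_1=\mathsf v_1-\mathsf v_0.
\]

\emph{Step 1.} Let $i,j\in\{0,1\}$ and $\gamma\ne0$. Let $\mu$ and $\tilde\mu=\mu+\gamma\mathsf v_i$ be tables whose entries all exceed some $\delta>0$. We show that
\begin{align}\label{eq:ex}
H(\mu)+H(\tilde\mu)\le H(\mu+\delta\mathsf h_j)+H(\tilde\mu-\delta\mathsf h_j).
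\end{align}
Let $s$ be the sign of $\gamma$, let $X$ be uniform on $\{0,1\}$, and let $\mathbf f(x)=x\,(1,s)$. Assign to a point $\yy\in\R^2$ the cell $(\1_{\{y_1>0\}},\1_{\{y_2>0\}})$. Let $\boldsymbol\eta$ be independent of $X$ and have the following seven atoms.
\begin{itemize}
\item The points $\mathbf a=(0,10j-5)$ and $\mathbf b=\mathbf a-(1,s)$ each have mass $\delta$.
\item For each $(k,l)$, a point in that cell with both coordinates of modulus greater than $1$ has mass $\min\{\mu_{kl},\tilde\mu_{kl}\}-\delta\1_{\{l=j\}}$.
\item A point $\yy$ in column $i$ with $|y_1|>1$ and $-1<sy_2<0$ has mass $|\gamma|$.
\end{itemize}
Adding $(1,s)$ moves the last atom to the other row and leaves the four preceding ones in their cells. So these five atoms contribute $\mu-\delta(e_{0j}+e_{1j})$ to the cell distribution of $\mathbf f(X)+\boldsymbol\eta$ given $X=0$. Given $X=1$, they contribute $\tilde\mu-\delta(e_{0j}+e_{1j})$. The point $\mathbf b$ lies in cell $(0,j)$, and $\mathbf a+(1,s)$ lies in cell $(1,j)$.

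Consider the fourteen points $\mathbf f(x)+\sigma\yy$, where $x\in\{0,1\}$ and $\yy$ is an atom. Choose the five free atoms so that at $\sigma=1$ no two of these points share a coordinate, except for the two \emph{special} points $\sigma\mathbf a$ and $(1,s)+\sigma\mathbf b$. Their difference is $(1-\sigma)(1,s)$, and both have probability $\delta/2$. Take $\sigma<1<\sigma'$ close to $1$. In passing from $\sigma$ to $\sigma'$, the special points exchange their places in both coordinates. All other order relations between coordinates stay the same.

Let $\boldsymbol\varepsilon$ be $\boldsymbol\eta$ plus an independent variable that is uniform on $[0,r]^2$. Take $r$ so small that, at both noise levels, the fourteen resulting squares have pairwise disjoint projections on each axis. Let $\mathbf V$ and $\mathbf V'$ be the vectors of marginal ranks of $\mathbf f(X)+\sigma\boldsymbol\varepsilon$ and $\mathbf f(X)+\sigma'\boldsymbol\varepsilon$. The special squares have equal mass and only exchange places, so $\mathbf V\eqd\mathbf V'$. By \eqref{eq:add} and (O8), $(\mathbf V',X)\prec(\mathbf V,X)$.

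Let $g_1$ be the indicator of exceeding the level of the first rank that separates the two special squares. Let $g_2$ be the indicator of exceeding the level of the second rank that separates the squares in row $0$ from those in row $1$. These levels are the same for $\mathbf V$ and $\mathbf V'$, and $\mathbf g=(g_1,g_2)$ maps every non-special square to its cell. At level $\sigma$, the special square with $X=0$ is mapped to $(0,j)$ and the one with $X=1$ to $(1,j)$. At level $\sigma'$, it is the other way round.

Hence the conditional laws of $\mathbf g(\mathbf V)$ given $X=0$ and $X=1$ are $\mu+\delta\mathsf h_j$ and $\tilde\mu-\delta\mathsf h_j$. Those of $\mathbf g(\mathbf V')$ are $\mu$ and $\tilde\mu$. Lemma \ref{lem:rep}(ii) gives \eqref{eq:ex}.

\emph{Step 2.} Consider the convex functions $t\mapsto H(\mu+t\mathsf h_j)$ and $t\mapsto H(\tilde\mu+t\mathsf h_j)$ on the interval where both tables have positive entries. Letting $\delta\downarrow0$ in \eqref{eq:ex} shows that the right derivative of the first is at least the left derivative of the second. Replacing $\gamma$ by $-\gamma$ interchanges their roles. So the derivatives agree almost everywhere, and the two functions differ by a constant.

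Consequently, for $\mu$ near the uniform table $\mu_0$ and small $t$, the increment $H(\mu+t\mathsf h_j)-H(\mu)$ is unchanged when $\mu$ is moved slightly along $\mathsf v_0$ or $\mathsf v_1$. Since $\mathsf k=\mathsf h_0-\mathsf h_1$, the same holds for $H(\mu+t\mathsf k)-H(\mu)$. Since also $\mathsf k=\mathsf v_1-\mathsf v_0$, we may move from $\mu_0$ to $\mu_0-t\mathsf k$. This yields
\[
H(\mu_0+t\mathsf k)+H(\mu_0-t\mathsf k)=2H(\mu_0)
\]
for a small $t>0$ that does not depend on $H$.

By Lemma \ref{lem:rep}(i), the pair whose conditional laws are $\mu_0\pm t\mathsf k$, with probability $\frac12$ each, is equivalent to an independent pair. It therefore lies below all pairs, although it is not independent. This contradicts (O3).
\end{proof}

\subsection{Proofs of Sections \ref{sec:meas} and \ref{sec:comp}}

\begin{proof}[Proof of Theorem \ref{thm:xi}]
For $v\in A$ put $K(v)=\Var(S_v)$ and $N(v)=\E[S_v(1-S_v)]$, and extend both affinely across the gaps. Then $K(v)+N(v)\le v(1-v)$ by concavity, with equality on $A$. On a gap, the average of $K$ is the mean of its two endpoint values, and likewise for $N$. Substituting $y=q_Y(v)$ therefore gives
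\[
\bar\xi(Y,\XX)=\frac{\int_0^1K(v)\de v}{\int_0^1K(v)\de v+\int_0^1N(v)\de v}.
\]
This lies in $[0,1]$. It is $0$ under independence and $1$ under perfect dependence, which settles clauses (a) and (b).

Assume $(Y,\XX)\tq(Y',\XX')$. Since $\int_0^1\min\{s,u\}\de u=s-s^2/2$, we have $N(v)=2\int_0^1(\Delta(u,v)-uv)\de u$ for all $v$. Hence $N\ge N'$. For $v\in A'$ it follows that
\[
K(v)\le v(1-v)-N(v)\le v(1-v)-N'(v)=K'(v).
\]
Now let $v=(1-\lambda)a+\lambda b\in A$ lie in a gap $(a,b)$ of $A'$. By Lemma \ref{lem:cx}(i) and (ii), $\Gamma\le\Gamma'$ implies $S_v\le_{cx}(1-\lambda)(S'_a)^*(T)+\lambda(S_b')^*(T)$ for a uniform $T$. Convexity of the variance gives $K(v)\le K'(v)$.

Both $K$ and $K'$ are affine on the gaps of $A\cup A'$, so $K\le K'$ everywhere. Together with $N\ge N'$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plus}]
For $A=A'$, clauses (a) and (b) imply the third condition by Jensen's inequality. Taking $v=w$, the third condition implies $\ccx$, which gives \eqref{eq:her} and the direct half of (O6). The rest of (O1)--(O10) follows as for Theorem \ref{thm:main}, with $\mu((-\infty,y])+\mu((-\infty,y'])$ in place of $\mu((-\infty,\yy])$.

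In an additive model all $S_v$ are comonotone, so $L_{(S_v+S_w)/2}=\frac12(\Gamma(\cdot,v)+\Gamma(\cdot,w))$. For continuous responses $A=[0,1]$, and monotonicity in the noise level follows from the proof of Theorem \ref{thm:add}.

Finally, let $Y$ and $Y'$ be uniform on three points, and let $X$ be uniform on $\{-1,1\}$. Choose the conditional laws so that
\[
(S_{1/3},S_{2/3})=\big(\tfrac13+\tfrac X6,\tfrac23+\tfrac X6\big),\qquad(S'_{1/3},S'_{2/3})=\big(\tfrac13+\tfrac X6,\tfrac23-\tfrac X6\big).
\]
Then $(Y,X)\ccx(Y',X)$. But $S'_{1/3}+S'_{2/3}$ is constant and $S_{1/3}+S_{2/3}$ is not, so $(Y,X)\pq_+(Y',X)$ fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
By conditional characteristic functions, $\YY$ is independent of $\XX$ exactly if every $\ww\cdot\YY$ is. The same holds for conditional independence of $\ZZ$ given $\XX$, and trivially for perfect dependence. For $\YY\eqd\YY'$, the proof of Proposition \ref{prop:equal} shows that $\pq_{lin}$ means
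\[
P(\ww\cdot\YY\le t\mid\XX)\le_{cx}P(\ww\cdot\YY'\le t\mid\XX')\qquad\text{for all }\ww\in\R^d,\ t\in\R.
\]
The proof of Theorem \ref{thm:main} now applies with half-spaces in place of orthants and gives the listed axioms. For \eqref{eq:add}, apply the proof of Theorem \ref{thm:add} to $\ww\cdot\mathbf f(\XX)+\sigma\,\ww\cdot\boldsymbol\varepsilon$.
\end{proof}

\end{document}
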